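# The worst weaving exists: a sharp uniformity principle for weavings in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bemrose, Casazza, Gröchenig, Lammers and Lynch proved that if every weaving of two Hilbert space frames is a frame, then the weavings have common frame bounds. We prove a compactness theorem for weavings of operators between arbitrary Banach spaces. It gives uniform lower bounds under a weaker hypothesis, allows infinitely many choices at each index, and shows that all weavings have the same Fredholm index. It also implies that the optimal common bounds of finitely many frames are attained by weavings. We determine exactly the operator ideals for which the principle holds, and disprove a claimed extension to g-frames.

## 1. Introduction

### Previous results

A *weaving* of frames $(\varphi_{ij})_{i\in\mathbb N}$, $j\in J$, is a sequence $(\varphi_{i,j(i)})_{i\in\mathbb N}$. The frames are *weakly woven* if every weaving is a frame, and *woven* if the weavings are frames with common bounds.

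The main theorem of Bemrose et al. [3, Theorem 4.5] says that two weakly woven frames for a Hilbert space are woven. The strongest extensions I know of are the following.

* Casazza, Freeman and Lynch [5, Theorem 2.4] state the analogue for two approximate Schauder frames of a Banach space, and note that it extends to finitely many. They assume that the frame operator of every weaving is invertible. The proof in the arXiv version has a gap: the constant in their Lemma 2.3 depends on the vector, but it is applied to a vector that depends on the weaving. Their statement is true, by Corollary C below.
* Li, Leng, Huang and Li [8, Theorem 3.7] state the analogue for two g-frames. We show that this is false.
* The analogue for two continuous frames is quoted in [10] and attributed to [5], whose theorem concerns sequences.

Infinite families of frames are studied in [6], and woven Banach frames in [11]. Two woven Hilbert space frames have the same excess [1], which extends [3, Theorem 5.4]. I have not checked the full texts of [1, 6, 11]; no proof below depends on them.

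### The main theorem

Let $X,Y$ be real or complex Banach spaces. A **weaving system** consists of an operator $T\in L(X,Y)$, nonempty compact metric spaces $\Omega_i$, and maps $K_i:\Omega_i\to L(X,Y)$, $i\in\mathbb N$, such that:

* **(H1)** $t\mapsto K_i(t)x$ is continuous for every $i$ and $x$.
* **(H2)** For each $i$, the set $\{K_i(t)x:t\in\Omega_i,\ \|x\|\le1\}$ is relatively compact.
* **(H3)** For every $x\in X$ and $\omega\in\Omega=\prod_i\Omega_i$, the following series converges in norm:
$$T_\omega x=Tx+\sum_{i=1}^\infty K_i(\omega_i)x.$$

When the $\Omega_i$ are finite, (H1) and (H2) just say that each $K_i(t)$ is compact. We give $\Omega$ the product topology.

An operator is *upper semi-Fredholm* if it has closed range and finite-dimensional kernel. Its index is $\dim\ker-\operatorname{codim}\operatorname{ran}\in\mathbb Z\cup\{-\infty\}$.

**Theorem A.** *Suppose that $T_\omega$ is upper semi-Fredholm for all $\omega$ in some nonmeagre subset of $\Omega$. Then:*

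1. *If $(x_n)$ is bounded, $\omega^n\in\Omega$, and $(T_{\omega^n}x_n)$ converges, then $(x_n)$ has a convergent subsequence.*
2. *There are $c>0$ and a closed subspace $X_0$ of finite codimension such that*
$$\|T_\omega x\|\ge c\|x\|\qquad(\omega\in\Omega,\ x\in X_0).$$
*If every $T_\omega$ is injective, one may take $X_0=X$.*
3. *All the $T_\omega$ are upper semi-Fredholm and have the same index.*

*In particular, if every $T_\omega$ is bounded below, then they are uniformly bounded below. If moreover one of them is onto, then all are invertible and $\sup_\omega\|T_\omega^{-1}\|<\infty$.*

### Consequences for frames

Let $H\ne\{0\}$ be a separable Hilbert space, and let $C_i\subset H$ be nonempty weakly compact sets with their weak topologies. A weaving is now any $\omega\in\prod_iC_i$. Write $A(\omega)$ and $B(\omega)$ for the infimum and supremum of $\sum_i|\langle x,\omega_i\rangle|^2$ over unit vectors $x$. The *excess* of a frame is the dimension of the kernel of its synthesis operator.

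**Theorem B.** *Suppose that every weaving is a Bessel sequence.*

1. *The weavings are frames with common bounds if and only if every weaving is complete and a nonmeagre set of them are frames. In that case they all have the same excess.*
2. *If the $C_i$ are norm compact, the union of the spectra of the frame operators of all weavings is compact. In particular, $\inf_\omega A(\omega)$ and $\sup_\omega B(\omega)$ are attained.*

*Moreover, a family of frames $(\varphi_{ij})_i$, $j\in J$, of any cardinality is woven if and only if each set $\{\varphi_{ij}:j\in J\}$ is bounded and every weaving of the weak closures of these sets is a frame.*

Both parts strengthen [3, Theorem 4.5] even for two frames. For example, part 2 says that for every $a\ge0$,
$$A(\omega)>a\ \text{ for all }\omega\quad\Longrightarrow\quad\inf_\omega A(\omega)>a .$$
The theorem of [3] is the case $a=0$.

For a Banach sequence space $E$, call $(f_i)\subset X^*$ an *$E$-frame* if $x\mapsto(f_i(x))_i$ embeds $X$ isomorphically into $E$.

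**Corollary C.**

1. *Suppose that the unit vectors form a Schauder basis of $E$, as in $c_0$ or $\ell^p$ with $1\le p<\infty$. If every weaving of nonempty weak\* compact sets $C_i\subset X^*$ is an $E$-frame, then the weavings have common bounds.*
2. *Let $(x_{ij},f_{ij})_i\subset X\times X^*$, $1\le j\le M$. Suppose that each $S_\omega x=\sum_if_{i,\omega_i}(x)x_{i,\omega_i}$ converges for all $x$ and defines an injective operator. If a nonmeagre set of the $S_\omega$ have closed range and one $S_\omega$ is onto, then all are invertible, with uniformly bounded norms and inverses.*
3. *Two weakly woven g-frames $(\Lambda_i)$ and $(\Gamma_i)$ are woven provided that each $\Lambda_i^*\Lambda_i-\Gamma_i^*\Gamma_i$ is compact.*

Here a *g-frame* is a sequence of bounded Hilbert space operators with $\sum_i\|\Lambda_ix\|^2$ comparable to $\|x\|^2$.

Theorem D proves that the optimal lower bound is also attained for continuous frames. Theorem E shows that the hypotheses are sharp. In particular, the uniformity principle holds for an operator ideal exactly when that ideal consists of compact operators.

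### Method

The proof in [3] extracts a weakly convergent subsequence from a sequence of unit vectors. This is unavailable in nonreflexive spaces, and we replace it with the cancellation argument of Proposition 2.

Our Baire category step is a form of the gliding hump argument of [3, Lemma 4.3]. Lemma 1 follows [5, Lemmas 2.1 and 2.2]. Condition (H2) is Anselone's collective compactness [2]. Lindner and Seidel [9] proved that invertibility implies uniform invertibility in the different setting of limit operators.

## 2. The compactness argument

**Lemma 1.** *For every weaving system, $\sup_\omega\|T_\omega\|<\infty$, and $(\omega,x)\mapsto T_\omega x$ is continuous.*

*Proof.* Fix $x$. We claim that the series in (H3) converges uniformly in $\omega$. Otherwise there are $\varepsilon>0$, finite intervals $J_1<J_2<\cdots$ and points $\omega^k$ with $\|\sum_{i\in J_k}K_i(\omega^k_i)x\|\ge\varepsilon$. A point that agrees with $\omega^k$ on $J_k$ for every $k$ then violates (H3).

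Thus $\omega\mapsto T_\omega x$ is continuous, and hence bounded. The Banach–Steinhaus theorem shows first that each $T_\omega$ is bounded and then that their norms are uniformly bounded. Joint continuity follows. ∎

**Proposition 2.** *Suppose that $c>0$ and $\|T_\omega x\|\ge c\|x\|$ for all $\omega$ and $x$. If $(x_n)$ is bounded and $(T_{\omega^n}x_n)$ converges, then $(x_n)$ has a convergent subsequence.*

*Proof.* Suppose not. After scaling and passing to a subsequence, there are $\delta>0$ and $\omega^*\in\Omega$ with
$$\|x_n\|\le1,\qquad\|x_n-x_m\|\ge\delta\quad(n\ne m),\qquad\omega^n\to\omega^*.$$
Replace $T$ by $T_{\omega^*}$ and $K_i(t)$ by $K_i(t)-K_i(\omega_i^*)$. This preserves (H1)–(H3) and every $T_\omega$, and now $K_i(\omega_i^*)=0$. Put $b=\sup_\omega\|T_\omega-T\|$.

For $F\subset\mathbb N$, let $K_F^n=\sum_{i\in F}K_i(\omega_i^n)$. Then $K_F^n=T_\eta-T$, where $\eta$ equals $\omega^n$ on $F$ and $\omega^*$ elsewhere. These points $\eta$ tend to $\omega^*$ uniformly in $F$. By Lemma 1,
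$$\lim_{n\to\infty}\ \sup_F\|K_F^nx\|=0\qquad(x\in X).\tag{1}$$
By (H2) and a diagonal argument, we may also assume that
$$\lim_mK_i(\omega_i^n)x_m\quad\text{and}\quad\lim_mK_i(\omega_i^m)x_m\quad\text{exist for all }i,n.\tag{2}$$

**Step 1: blocks.** We choose a further subsequence, relabelled $(\omega^n,x_n)$, and a partition of $\mathbb N$ into finite intervals $I_1<I_2<\cdots$. Writing $D_{j,n}=K^n_{I_j}$ for $j\le n$, we require
$$\|D_{j,n}x_m\|\le1/n\qquad(m<n),\tag{3}$$
$$\|D_{j,n}(x_m-x_{n+1})\|\le1/n\qquad(m>n),\tag{4}$$
$$\sum_{j<n}\|D_{j,m}x_m-D_{j,n}x_n\|\le1/n\qquad(m\ge n),\tag{5}$$
$$\Big\|T_{\omega^n}x_n-Tx_n-\sum_{j\le n}D_{j,n}x_n\Big\|\le1/n.\tag{6}$$

Suppose the first $n-1$ terms and intervals have been chosen. Take the $n$-th term far out in the sequence. Then (1) gives (3), whatever $I_n$ turns out to be. The first limit in (2) gives (4) with $n-1$ in place of $n$, and the second gives (5); both hold for all later choices. Finally, (H3) lets us take $I_n$ long enough for (6).

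**Step 2: removing the errors.** Let $\widehat X=\ell^\infty(X)/c_0(X)$, whose norm is $\|[(u_p)_p]\|=\limsup_p\|u_p\|$. Define $\widehat Y$ in the same way. Put
$$\xi_n=[(x_{p+n})_p]\in\widehat X.$$
Then $\|\xi_n\|\le1$ and $\|\xi_{n+1}-\xi_n\|\ge\delta$. Let $T$ act termwise, and for $j\le n$ define $E_{j,n}:\widehat X\to\widehat Y$ by
$$E_{j,n}[(u_p)_p]=[(D_{p+j,\,p+n}u_p)_p].$$

Call a finite sum $G$ of operators $E_{j,n}$ *admissible* if its terms have distinct first indices $j$. For each $p$, the corresponding operators $D_{p+j,p+n}$ involve disjoint blocks, so their sum has the form $T_\eta-T$. Hence every admissible $G$ satisfies
$$\|G\|\le b,\qquad\|(T+G)u\|\ge c\|u\|\quad(u\in\widehat X).\tag{7}$$

Define
$$w_n=E_{n,n}\xi_n,\qquad z_n=E_{n,n}\xi_{n+1},\qquad v_n=E_{n,n+1}\xi_{n+1}.$$
The following relations hold exactly.

* **(R1)** $E_{j,n}\xi_m=0$ for $m<n$, and $E_{j,n}\xi_m$ is independent of $m$ for $m>n$.
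* **(R2)** $E_{j,n}\xi_n=v_j$ for $j<n$.
* **(R3)** $T(\xi_{n+1}-\xi_n)=w_n-w_{n+1}-v_n$.

Indeed, (R1) follows from (3) and (4), and (R2) follows from (5). For (R3), subtract consecutive instances of (6), and use (5) and the convergence of $T_{\omega^n}x_n$. This gives
$$T(x_{n+1}-x_n)+D_{n,n+1}x_{n+1}+D_{n+1,n+1}x_{n+1}-D_{n,n}x_n\to0,$$
which is (R3).

We record a consequence of (R1).

* **(R4)** Let $I$ be a finite interval with $n\notin I$. If $\sum_{m\in I}\alpha_m=0$, then $E_{j,n}\sum_{m\in I}\alpha_m\xi_m=0$.

**Step 3: finite sums of the $w_j$ are bounded.** Let $J\subset\mathbb N$ be finite and $N>\max J$. By (R1) and (R2),
$$\sum_{j\in J}z_j=\Big(\sum_{j\in J}E_{j,j}\Big)\xi_N,\qquad\sum_{j\in J}v_j=\Big(\sum_{j\in J}E_{j,N}\Big)\xi_N.$$
By (7), both sums have norm at most $b$.

Now suppose that all elements of $J$ have the same parity. Put
$$u=\sum_{n\in J}(\xi_{n+1}-\xi_n),\qquad G=\sum_{n\in J}(E_{n,n}+E_{n+1,n+1}).$$
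Then $G$ is admissible. By (R1), (R3) and (R4),
$$(T+G)u=\sum_{n\in J}\big[(w_n-w_{n+1}-v_n)+(z_n-w_n)+w_{n+1}\big]=\sum_{n\in J}(z_n-v_n).$$
So $\|u\|\le2b/c$. Also $\big(\sum_{n\in J}E_{n+1,n+1}\big)u=\sum_{n\in J}w_{n+1}$, so this last sum has norm at most $2b^2/c$. Splitting an arbitrary finite set by parity gives
$$\Big\|\sum_{j\in J}w_j\Big\|\le C:=\frac{4b^2}{c}\qquad\text{for every finite }J\subset\{2,3,\dots\}.\tag{8}$$

**Step 4: cancellation.** For $n>\ell\ge1$ put
$$s(n,\ell)=\ell\,\xi_n-\sum_{m=n-\ell}^{n-1}\xi_m.$$
We claim that
$$\|s(n,L)\|\le2C/c\qquad(L\ge2,\ n\ge L+2).\tag{9}$$
The vector $Ts(n,L)$ contains terms with coefficients $1,\dots,L$. We will cancel them by adding vectors $s(\cdot,r)$ of every smaller height $r$, placed further to the right.

For $1\le r\le\ell\le L$, set
$$n_\ell=n+(L-\ell)(L+1),\qquad s_\ell=s(n_\ell,\ell),\qquad j(\ell,r)=n_\ell-\ell+r-1.$$
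The intervals $[n_\ell-\ell,n_\ell]$ are pairwise disjoint, and $2\le j(\ell,r)<n_\ell\le n_r$. We have
$$s_\ell=\sum_{r=1}^{\ell}r\,\big(\xi_{j(\ell,r)+1}-\xi_{j(\ell,r)}\big).$$
So (R3) and summation by parts give
$$Ts_\ell=\sum_{r=1}^{\ell}w_{j(\ell,r)}-\ell\,w_{n_\ell}-\sum_{r=1}^{\ell}r\,v_{j(\ell,r)}.\tag{10}$$

For $k\in\{L-1,L\}$, let
$$u_k=s_1+\dots+s_k,\qquad G_k=\sum_{\ell=1}^k\Big(E_{n_\ell,n_\ell}+\sum_{r=1}^{\ell}E_{j(\ell,r),\,n_r}\Big).$$
The first indices in $G_k$ are distinct, so $G_k$ is admissible. For $r\le k$ and $j\le n_r$, (R4) and (R1) give
$$E_{j,n_r}u_k=E_{j,n_r}s_r=r\,E_{j,n_r}\xi_{n_r}.$$
Therefore $E_{n_\ell,n_\ell}u_k=\ell\,w_{n_\ell}$ and, by (R2), $E_{j(\ell,r),n_r}u_k=r\,v_{j(\ell,r)}$. These cancel the negative terms in (10), leaving
$$(T+G_k)u_k=\sum_{\ell=1}^k\sum_{r=1}^{\ell}w_{j(\ell,r)}.$$
The indices on the right are distinct. By (7) and (8), $\|u_k\|\le C/c$. Since $s(n,L)=u_L-u_{L-1}$, this proves (9).

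Finally,
$$s(n+1,L)-s(n,L)=L(\xi_{n+1}-\xi_n)-\xi_n+\xi_{n-L}.$$
With (9), this gives $L\delta\le4C/c+2$ for every $L\ge2$, a contradiction. ∎

## 3. Proof of Theorem A

**Part 1.** The restriction of an upper semi-Fredholm operator to a closed subspace is upper semi-Fredholm. We may therefore replace $X$ by the closed span of $(x_n)$ and assume that $X$ is separable.

Choose $f_1,f_2,\ldots\in X^*$ that separate points, and put
$$X_k=\bigcap_{j\le k}\ker f_j,\qquad F_k=\{\omega:\ \|T_\omega x\|\ge\|x\|/k\ \text{ for all }x\in X_k\}.$$
Each $F_k$ is closed, by Lemma 1. If $T_\omega$ is upper semi-Fredholm, its kernel meets some $X_k$ trivially. Then $T_\omega$ is bounded below on that subspace, so $\omega\in F_k$ for all large $k$.

Thus $\bigcup_kF_k$ is nonmeagre, and some $F_k$ has nonempty interior. Fix this $k$. There are $\eta\in\Omega$ and $N$ such that $F_k$ contains
$$\Omega'=\{\eta_1\}\times\dots\times\{\eta_N\}\times\prod_{i>N}\Omega_i.$$

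Write $x_n=x_n'+x_n''$, where $x_n'\in X_k$ and $x_n''$ lies in a fixed finite-dimensional complement. Both sequences are bounded. Pass to a subsequence along which $x_n''$ and $\omega^n$ converge. By Lemma 1, $T_{\omega^n}x_n''$ converges, and hence so does $T_{\omega^n}x_n'$.

Let $\tilde\omega^n\in\Omega'$ agree with $\omega^n$ beyond coordinate $N$. By (H2), the vectors $(T_{\tilde\omega^n}-T_{\omega^n})x_n'$ lie in a compact set. So $T_{\tilde\omega^n}x_n'$ converges along a further subsequence. Proposition 2, applied to the system $(T_\omega|_{X_k})_{\omega\in\Omega'}$, gives a convergent subsequence of $(x_n')$, and hence of $(x_n)$.

**Part 2.** Let $Z$ be the set of unit vectors annihilated by some $T_\omega$. By part 1, Lemma 1 and the compactness of $\Omega$, the set $Z$ is compact. Hence finitely many bounded functionals have no common zero on $Z$. Let $X_0$ be the intersection of their kernels. If every $T_\omega$ is injective, then $Z=\emptyset$ and we take $X_0=X$.

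If no $c>0$ works on $X_0$, there are unit vectors $x_n\in X_0$ and points $\omega^n$ with $T_{\omega^n}x_n\to0$. By part 1, a subsequence of $(\omega^n,x_n)$ converges to some $(\omega,x)$. Then $T_\omega x=0$, so $x\in Z\cap X_0$. This set is empty, a contradiction.

**Part 3.** By part 2, every $T_\omega$ is upper semi-Fredholm. Restriction to $X_0$ lowers every index by $\operatorname{codim}X_0$, so we may assume $X_0=X$. We must show that $d(\omega)=\operatorname{codim}\operatorname{ran}T_\omega\in\{0,1,\dots,\infty\}$ is constant.

Suppose $d(\eta)<d(\omega)$. Put $\omega^n=(\omega_1,\dots,\omega_n,\eta_{n+1},\eta_{n+2},\dots)$. The injective operator $T_{\omega^n}$ is a compact perturbation of the injective Fredholm operator $T_\eta$. Hence $d(\omega^n)=d(\eta)$.

Choose a subspace $V\subset Y$ of dimension $d(\eta)+1$ with $V\cap\operatorname{ran}T_\omega=\{0\}$. By counting dimensions, $V$ contains a unit vector $y_n=T_{\omega^n}x_n$ for each $n$, and $\|x_n\|\le1/c$. Along a subsequence, $y_n\to y\in V$ and, by part 1, $x_n\to x$. Since $\omega^n\to\omega$, we get $T_\omega x=y\ne0$. This contradicts the choice of $V$. ∎

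**Corollary 3.** *For every weaving system with $X=Y$, the set $\bigcup_\omega\operatorname{spec}(T_\omega)$ is compact.*

*Proof.* The set is bounded by Lemma 1. If a scalar $\lambda$ lies outside it, apply Theorem A to the system $T_\omega-\lambda I$. This gives $R=\sup_\omega\|(T_\omega-\lambda I)^{-1}\|<\infty$. By the Neumann series, every $\mu$ with $|\mu-\lambda|<1/R$ also lies outside the set. ∎

## 4. Applications to frames

*Proof of Theorem B.* Weakly compact subsets of $H$ are bounded and weakly metrizable. Let $(e_i)$ be the unit vector basis of $\ell^2$, and take
$$\Omega_i=C_i,\qquad T=0,\qquad K_i(t)x=\langle x,t\rangle e_i.$$
Conditions (H1) and (H2) are clear, and (H3) follows from the Bessel property.

Here $T_\omega$ is the analysis operator of $\omega$. It is injective exactly when $\omega$ is complete, and bounded below exactly when $\omega$ is a frame. In the latter case its index is minus the excess. So the sufficiency in part 1 and the assertion about excess follow from Theorem A and Lemma 1. Necessity holds because $\Omega$ is nonmeagre in itself.

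For part 2, take $K_i(t)x=\langle x,t\rangle t$ instead. Norm compactness of $C_i$ gives (H1) and (H2), and $T_\omega$ is now the frame operator. The least and greatest points of its spectrum are $A(\omega)$ and $B(\omega)$. Corollary 3 applies.

In the last assertion, sufficiency follows from part 1. Conversely, suppose that the family is woven with bounds $A,B$. Then $\|\varphi_{ij}\|^2\le B$. Given $x$, choose $j(i)$ so that $|\langle x,\varphi_{i,j(i)}\rangle|^2$ is within $\varepsilon2^{-i}$ of its infimum, or of its supremum, and let $\varepsilon\to0$. This gives
$$A\|x\|^2\le\sum_i\inf_j|\langle x,\varphi_{ij}\rangle|^2\le\sum_i\sup_j|\langle x,\varphi_{ij}\rangle|^2\le B\|x\|^2.$$
Passing to weak closures changes none of these infima or suprema. ∎

*Proof of Corollary C.* In each case we apply Theorem A and Lemma 1.

1. Take $T=0$ and $K_i(f)x=f(x)e_i\in E$. The space $X$ embeds in $E$ and so is separable. Thus the $C_i$ are bounded and weak\* metrizable. Condition (H3) holds because $(e_i)$ is a basis.
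2. Take $T=0$ and $K_i(j)x=f_{ij}(x)x_{ij}$.
3. Take $T=\sum_i\Gamma_i^*\Gamma_i$, $K_i(0)=0$ and $K_i(1)=\Lambda_i^*\Lambda_i-\Gamma_i^*\Gamma_i$. The $T_\omega$ are then the frame operators of the weavings. ∎

## 5. Continuous frames

Measurable weavings need not form a compact product space, so they require a separate argument. The proof uses a splitting in the style of Brezis and Lieb [4]. With counting measure, it is also a short independent proof of [3, Theorem 4.5].

**Theorem D.** *Let $(Z,\mu)$ be a σ-finite measure space, and let $F_1,\dots,F_M:Z\to H$ be weakly measurable Bessel maps. For measurable $\omega:Z\to\{1,\dots,M\}$ put*
$$q_\omega(x)=\int_Z|\langle x,F_{\omega(z)}(z)\rangle|^2\,d\mu(z),\qquad A(\omega)=\inf_{\|x\|=1}q_\omega(x).$$
*Then $a=\inf_\omega A(\omega)$ is attained. In particular, finitely many weakly woven continuous frames are woven.*

*Proof.* Put $h_x(z)=\max_j|\langle x,F_j(z)\rangle|$. By the Bessel property, $\|h_x\|_2\le C\|x\|$ for some $C$. Choose sets $Z_k\uparrow Z$ of finite measure on which all $\|F_j\|\le k$, with $Z_0=\emptyset$. If $v_n\to0$ weakly, dominated convergence gives
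$$\int_{Z_k}h_{v_n}^2\,d\mu\to0\quad\text{for each }k.\tag{11}$$
Applying Cauchy–Schwarz on $Z_k$ and on its complement, we also get $\int h_xh_{v_n}\,d\mu\to0$ for each $x$.

Choose $\omega_n$ and unit vectors $x_n$ with $q_{\omega_n}(x_n)\to a$ and $x_n\to x$ weakly.

*Case $x\ne0$.* Put $v_n=x_n-x$ and $r_n(u)=q_{\omega_n}(u)-a\|u\|^2\ge0$. Then
$$|r_n(x_n)-r_n(x)-r_n(v_n)|\le2\int h_xh_{v_n}\,d\mu+2a|\langle x,v_n\rangle|\to0.$$
Since $r_n(x_n)\to0$ and $r_n\ge0$, it follows that $r_n(x)\to0$. Let $\omega(z)$ be the least $j$ that minimizes $|\langle x,F_j(z)\rangle|$. Then $\omega$ is measurable and $q_\omega(x)\le q_{\omega_n}(x)\to a\|x\|^2$. So $A(\omega)=a$.

*Case $x=0$.* By (11), we can choose $n_1<n_2<\cdots$ and $0=k_0<k_1<\cdots$ alternately so that
$$\int_{Z_{k_{l-1}}}h_{x_{n_l}}^2\,d\mu<\frac1l,\qquad\int_{Z\setminus Z_{k_l}}h_{x_{n_l}}^2\,d\mu<\frac1l.$$
Let $\omega=\omega_{n_l}$ on $Z_{k_l}\setminus Z_{k_{l-1}}$. Then $q_\omega(x_{n_l})\le q_{\omega_{n_l}}(x_{n_l})+2/l\to a$. Again $A(\omega)=a$. ∎

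## 6. Sharpness

Say that an operator ideal $\mathcal J$ has the *weaving property* if the following holds for all Banach spaces $X,Y$, all $T\in L(X,Y)$ and all $K_i\in\mathcal J(X,Y)$: whenever $T_\sigma=T+\sum_{i\in\sigma}K_i$ converges strongly and is bounded below for every $\sigma\subset\mathbb N$, the $T_\sigma$ are uniformly bounded below.

**Theorem E.**

1. *An operator ideal has the weaving property if and only if it contains only compact operators.*
2. *There are two g-frames for $\ell^2$, in fact two fusion frames, that are weakly woven but not woven.*
3. *Corollary C(1) fails for $E=\ell^\infty$, even with two choices at each index.*
4. *In Theorem B(1), "nonmeagre" cannot be replaced by "of full coin-tossing measure".*
5. *In Theorem A, (H2) cannot be replaced by the condition that each $K_i(t)$ has rank at most one.*

*Proof.* **1.** Sufficiency is Theorem A. For necessity we use Johnson's theorem [7]: the formal identity $\iota:\ell^1\to\ell^\infty$ factors through every noncompact operator. An ideal with a noncompact member therefore contains every operator that factors through $\iota$. It suffices to give a counterexample whose $K_n$ factor through $\iota$.

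Let $W$ be the Banach space of scalar matrices $\beta=(\beta_{nm})$ with finite norm
$$\|\beta\|_W=\sup_\pi\sum_{n\in\operatorname{dom}\pi}|\beta_{n,\pi(n)}|,$$
where $\pi$ runs over injections from subsets of $\mathbb N$ into $\mathbb N$. Let $R_n:\ell^\infty\to W$ be the isometry that places a sequence in row $n$. Take $X=\ell^1$, $Y=\ell^1\oplus_1W$, and
$$Tx=(x,0),\qquad K_nx=\big(-(1-2^{-n})x_ne_n,\ R_n(x\mathbf 1_{(n,\infty)})\big).$$
The formula for $K_n$ defines a bounded operator on $\ell^\infty$, so $K_n$ factors through $\iota$. For finite $F\subset[N,\infty)$,
$$\Big\|\sum_{n\in F}K_nx\Big\|\le2\sum_{m\ge N}|x_m|.$$
Hence every subseries converges strongly.

The operator $T_\emptyset$ is an isometry. For nonempty $\sigma=\{n_1<n_2<\cdots\}$, finite or infinite, the injection $\pi(n_k)=n_{k+1}$ gives
$$\|T_\sigma x\|\ge\sum_{m\notin\sigma}|x_m|+2^{-n_1}|x_{n_1}|+\sum_{k\ge2}|x_{n_k}|\ge2^{-n_1}\|x\|_1.$$
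So every $T_\sigma$ is bounded below. However, $\|T_{\{n\}}e_n\|=2^{-n}$.

**2.** Let $P_i$ and $Q_i$ be the orthogonal projections of $\ell^2$ onto $\operatorname{span}\{e_i\}$ and $\overline{\operatorname{span}}\{e_n:n\ge i\}$. Put $\Lambda_i=2^{-i/2}Q_i$ and $\Gamma_i=P_i$. The weaving that uses $\Lambda_i$ exactly for $i\in\sigma$ has the diagonal frame operator
$$S_\sigma e_n=\Big(\mathbf 1_{n\notin\sigma}+\sum_{i\in\sigma,\ i\le n}2^{-i}\Big)e_n.$$
Thus $S_\emptyset=I$ and $S_\sigma\le2I$. For $\sigma\ne\emptyset$, the optimal lower bound is exactly $2^{-\min\sigma}$. Every weaving is a fusion frame, but there is no common lower bound.

This disproves [8, Theorem 3.7]. It also shows that strong continuity, invertibility and the uniform boundedness principle alone cannot prove [5, Theorem 2.4].

**3.** Let $X=c_0$, with coordinate functionals $e_n^*$. Use one index for each $n$, where both choices are $2^{-n}e_n^*$. Use one further index for each pair $n<m$, where the choices are $e_n^*$ and $e_m^*$.

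A weaving omits at most one of the functionals $e_n^*$, and it always contains $2^{-n}e_n^*$. So every weaving is an $\ell^\infty$-frame. For each $n$ some weaving omits $e_n^*$, and its lower bound is $2^{-n}$.

**4.** In $\ell^2$, use $2n+1$ indices for each $n$:

* $n$ indices with $(\varphi,\psi)=(n^{-1/2}e_n,0)$;
* $n$ indices with $(\varphi,\psi)=(0,n^{-1/2}e_n)$;
* one index with $\varphi=\psi=2^{-n}e_n$.

Both sequences are frames, and every weaving is complete. The frame operator of a weaving is diagonal with entries $4^{-n}+k_n/n$, where $k_n$ counts the nonzero choices among the first $2n$ indices of the $n$-th group.

Under fair coin tossing, Hoeffding's inequality gives $\mathbb P(k_n\le n/2)\le e^{-n/4}$. By the Borel–Cantelli lemma, almost every weaving is a frame. The weaving with all $k_n=0$ is not.

**5.** On $\ell^2$, take $T=I$, $\Omega_1=\mathbb N\cup\{\infty\}$, $K_1(t)=-(1-1/t)P_t$, $K_1(\infty)=0$, and $K_i=0$ for $i>1$. Then (H1) and (H3) hold and every $T_\omega$ is invertible. But $\|(I+K_1(t))^{-1}\|=t$ for $t\in\mathbb N$. ∎

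## References

1. E. Agheshteh Moghaddam and A. A. Arefijamaal, *On excesses and duality in woven frames*, Bull. Malays. Math. Sci. Soc. 44 (2021).
2. P. M. Anselone, *Collectively Compact Operator Approximation Theory and Applications to Integral Equations*, Prentice-Hall, 1971.
3. T. Bemrose, P. G. Casazza, K. Gröchenig, M. C. Lammers and R. G. Lynch, *Weaving frames*, Oper. Matrices 10 (2016), 1093–1116; arXiv:1503.03947.
4. H. Brezis and E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.
5. P. G. Casazza, D. Freeman and R. G. Lynch, *Weaving Schauder frames*, arXiv:1511.06093.
6. Deepshikha and L. K. Vashisht, *On weaving frames*, Houston J. Math. 44 (2018).
7. W. B. Johnson, *A universal non-compact operator*, Colloq. Math. 23 (1971), 267–268.
8. D. Li, J. Leng, T. Huang and X. Li, *On weaving g-frames for Hilbert spaces*, arXiv:1709.05154.
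9. M. Lindner and M. Seidel, *An affirmative answer to a core issue on limit operators*, J. Funct. Anal. 267 (2014), 901–917.
10. H. Massit, M. Rossafi and S. Kabbaj, *Pairs of woven continuous frames in Hilbert spaces*, arXiv:2305.03494.
11. A. Rahimi, S. Basati, B. Daraby and F. A. Shah, *Woven (weaving) frames in Banach spaces*, Kragujevac J. Math. 48 (2024), no. 2.
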